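\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{babel}

\begin{document}

\title{On the role of collisions in structure formation for dilute relativistic gases: the exact criterion on a static background}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Jeans criterion for a hot dilute gas is derived from the linearized Einstein--Boltzmann equations on the Einstein static universe. No gradient expansion, post-Newtonian expansion or Jeans swindle is used. For a classical gas the critical wave number is $q_J^2=(4\pi Gm^2n/k_BT)[1+6z\mathcal K_3(1/z)/\mathcal K_2(1/z)]$, with $z=k_BT/mc^2$, whatever the form and strength of the collisions. Each harmonic of degree at least two has exactly one growing mode below this value, and that mode does not oscillate. Above it the fluctuations die out. Quantum gases and mixtures are covered as well. Collisions lower the Jeans mass by a finite factor. In a range of temperatures they produce fragmentation although neither the perfect fluid nor the collisionless gas fragments.
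\end{abstract}

\section*{Introduction}

Whether a uniform gas fragments under its own weight is a basic question of astrophysics. In the simplest picture it is decided by comparing the wave number of a disturbance with a critical value fixed by the density and the speed of sound \cite{Jeans}. For Newtonian gravity the influence of dissipation is well understood. Kato and Kumar found that thermal conduction replaces the adiabatic speed of sound by the isothermal one \cite{KatoKumar}, and kinetic versions of the problem have been studied with model collision terms \cite{Trigger,Ng}.

Less is known when $z=k_BT/mc^2$ is not small. Relativistic first order hydrodynamics was coupled to a Poisson equation in Ref.~\cite{Mondragon} and by M\'endez, Garc\'ia-Perciante and Sandoval-Villalbazo \cite{Mendez}. The latter concluded that heat conduction lowers the critical wave number by an amount quadratic in the relaxation time. Post-Newtonian criteria were later obtained for perfect fluids \cite{Nazari} and collisionless gases \cite{Kremer2021}. The closest dissipative result is due to Kremer \cite{Kremer2023}, who used the post-Newtonian Navier--Stokes equations of a relaxation time model. All these treatments truncate the field equations and discard the field of the background (the Jeans swindle). The curvature so neglected is of relative order $z$ at the Jeans scale, which is the order of the corrections being sought. General relativity does admit a uniform static background, the Einstein universe. Its Jeans criterion is known for perfect fluids \cite{Harrison,Gibbons,Barrow,Noh}, but to our knowledge not for a gas with collisions.

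The aim of this work is to solve that problem exactly, at any temperature and any Knudsen number. The outcome is that \textit{the threshold is the same for every collision operator and differs from the perfect fluid one by a finite amount}. Section 2 sets out the linearized Einstein--Boltzmann system. In section 3 its scalar part is reduced, without approximation, to one oscillator coupled to a dissipative kinetic equation. The criterion, the number of growing modes and their rates are obtained in section 4. The last section compares them with earlier results, and the Appendix treats the remaining perturbations and two limiting regimes.

\section*{The relativistic transport equations}

We set $c=k_B=1$ and $\kappa=4\pi G$. The background metric is $-dt^2+\gamma_{ij}dx^idx^j$, where $\gamma_{ij}$ describes a three-sphere of curvature $K$. It is filled with particles of mass $m>0$ and energy $E=\sqrt{m^2+p^2}$, in equilibrium at temperature $T$ and chemical potential $\mu$. Their distribution $f_0(E)$ may be that of Maxwell--J\"uttner, Fermi--Dirac or, with $\mu<m$, Bose--Einstein. Let $n$, $\rho$ and $P$ be the number density, energy density and pressure, and let $w=\rho+P$. Einstein's equations then require
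\begin{equation}
K=\kappa w,\qquad \Lambda=\kappa(\rho+3P).
\end{equation}

Put $W=-df_0/dE>0$ and $(\phi,\psi)=\int\bar\phi\,\psi\,W d^3p$, with the density of states absorbed in the measure. With $\varpi=p^2/3E$, integration by parts gives
\begin{equation}
(1,\varpi)=n,\quad (E,\varpi)=w,\quad (p_i,p_j)=w\gamma_{ij},\quad
B\equiv(E,E)=3w+m^2\Big(\frac{\partial n}{\partial\mu}\Big)_T. \label{eq:moments}
\end{equation}
Two speeds of sound will be needed. A change of $T$ at fixed $\alpha=\mu/T$ changes $f_0$ by a multiple of $WE$. An adiabatic compression has $\delta n/n=\delta\rho/w$, so by Eq.~(\ref{eq:moments}) it changes $f_0$ by a multiple of $W$ times the projection of $\varpi$ on the span of $1$ and $E$. Let $\mathsf e$ be the unit vector proportional to $1-E(E,1)/B$. Then
\begin{equation}
C_\alpha^2\equiv\Big(\frac{\partial P}{\partial\rho}\Big)_{\mu/T}=\frac wB,\qquad
C_s^2=C_\alpha^2+\frac{(\mathsf e,\varpi)^2}{w}>C_\alpha^2, \label{eq:speeds}
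\end{equation}
where $C_s$ is the adiabatic speed. To see that the inequality is strict, write $3\varpi=E-m^2/E$ and $M_j=(1,E^j)$. Then $(\mathsf e,\varpi)$ is a nonzero multiple of $M_{-1}M_2-M_0M_1$. This is positive because $M_{-1}M_1>M_0^2$ and $M_0M_2>M_1^2$.

The perturbed metric is
\[
ds^2=-(1+2\Psi)dt^2+2N_idx^idt+(\gamma_{ij}+h_{ij})dx^idx^j,
\]
and its slices have expansion tensor $\theta_{ij}=\frac12\dot h_{ij}-\nabla_{(i}N_{j)}$. Momenta are measured in an orthonormal frame of the observers normal to the slices. Writing $f=f_0(E)+W\chi$, the linearized Boltzmann equation is
\begin{equation}
\dot\chi+X\chi+L\chi=-p^i\nabla_i\Psi-\theta_{ij}\frac{p^ip^j}{E}. \label{eq:boltz}
\end{equation}
Here $X=(p^i/E)\nabla_i$ is the derivative along the geodesics of the sphere, and the right hand side is the rate of change of $E$ along a trajectory. The only assumption on the linearized collision operator $L$ is the following.
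\begin{quote}
(C) $L$ acts on the momentum alone. It is real, self-adjoint and nonnegative for $(\cdot,\cdot)$, it commutes with rotations and with $p\to-p$, and its kernel is spanned by $1$, $E$ and $p_i$.
\end{quote}
These are the standard properties of the Boltzmann operator with a positive cross section. In that case $(\chi,L\chi)$ is the integral of $|\chi+\chi_1-\chi'-\chi_1'|^2$ over all collisions with a positive weight \cite{CK}. They also hold for the conservative relaxation models of Marle and of Anderson and Witting \cite{CK}. Neither boundedness nor a spectral gap is assumed.

The perturbations of energy density, momentum density and stress are
\[
\delta\rho=(E,\chi),\qquad J_i=(p_i,\chi),\qquad S_{ij}=(p_ip_j/E,\chi).
\]
Let $\theta$ and $S$ denote traces and $R^i{}_j$ the Ricci tensor of the slices. The $3+1$ Einstein equations \cite{Gourgoulhon} linearize to
\begin{gather}
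\delta R=4\kappa\,\delta\rho,\qquad \nabla_i\theta-\nabla^j\theta_{ij}=2\kappa J_i, \label{eq:constraints}\\
\dot\theta_{ij}=\nabla_i\nabla_j\Psi-\gamma_{ik}\delta R^k{}_j+2\kappa S_{ij}+\kappa(\delta\rho-S)\gamma_{ij}. \label{eq:evolution}
\end{gather}

We use the product $\langle\chi,\chi'\rangle=\int_{S^3}(\chi,\chi')$ and its norm. The system is invariant under $SO(4)$, so each type of irreducible representation evolves separately. At fixed $|p|$, position and direction range over $SO(4)/SO(2)$, where each representation occurs finitely many times. Within one type, $X$ is therefore $|p|/E$ times a finite anti-Hermitian matrix, and in particular it is bounded.

Density fluctuations occur only in the types carried by the scalar harmonics,
\[
\nabla^2Y=-q^2Y,\qquad q^2=\ell(\ell+2)K,\qquad \ell=0,1,2,\dots
\]
Such a type splits into $(\ell+1)^2$ identical sectors, labelled by real orthonormal harmonics $Y$. In the sector of $Y$, scalars are multiples of $Y$, vectors are multiples of $\nabla_iY$, and symmetric tensors are combinations of $\gamma_{ij}Y$ and $\nabla_i\nabla_jY$. The next two sections deal with $\ell\ge2$, for which
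\[
\lambda\equiv q^2-3K>0.
\]

\section*{Density fluctuations}

We choose the longitudinal gauge, $N_i=0$ and $h_{ij}=-2\Phi(t)Y\gamma_{ij}$, and write the lapse perturbation as $\Psi(t)Y$. Then $\gamma_{ik}\delta R^k{}_j=\Phi[\nabla_i\nabla_j+(4K-q^2)\gamma_{ij}]Y$, and Eqs.~(\ref{eq:constraints})--(\ref{eq:evolution}) become
\begin{gather}
\kappa\,\delta\rho=-\lambda\Phi Y,\qquad \kappa J_i=-\dot\Phi\nabla_iY, \label{eq:c2}\\
2\kappa S_{ij}=2(\ddot\Phi-K\Phi)Y\gamma_{ij}+(\Phi-\Psi)(\nabla_i\nabla_j+q^2\gamma_{ij})Y. \label{eq:e2}
\end{gather}
The constraints (\ref{eq:c2}) fix the components of $\chi$ along $E$ and $p_i$. This suggests projecting those components out, in the manner of Mori \cite{Mori}. Let $Q$ be the orthogonal projector onto their complement. The general solution of Eq.~(\ref{eq:c2}) is
\begin{equation}
\chi=-\frac{\lambda\Phi}{\kappa B}EY-\frac{\dot\Phi}{K}p^i\nabla_iY+\frac{\sqrt{\lambda w}}{K}\,g,\qquad Qg=g. \label{eq:split}
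\end{equation}
Define
\[
U_{ij}=(\nabla_i\nabla_j+K\gamma_{ij})Y,\qquad \Sigma=U_{ij}\frac{p^ip^j}{E},\qquad
\sigma=\frac{Q\Sigma}{\sqrt{\lambda w}},\qquad Z=QXQ.
\]
The operator $Z$ is bounded and anti-Hermitian. On the sphere $\nabla^j\nabla_i\nabla_jY=(2K-q^2)\nabla_iY$, which gives
\begin{equation}
U^i{}_i=-\lambda Y,\qquad \int U^{ij}U_{ij}=\lambda(\lambda+2K),\qquad
\int U^{ij}(\nabla_i\nabla_j+q^2\gamma_{ij})Y=0. \label{eq:U}
\end{equation}

Now apply $Q$ to Eq.~(\ref{eq:boltz}). Both $X(EY)$ and the lapse term are multiples of $p^i\nabla_iY$, so they drop out. The streaming of the second term of Eq.~(\ref{eq:split}) combines with the source $\dot\Phi Yp^2/E$ into $\dot\Phi\Sigma/K$. Hence
\begin{equation}
\dot g+(Z+L)g=\dot\Phi\,\sigma. \label{eq:g}
\end{equation}
Next contract Eq.~(\ref{eq:e2}) with $U^{ij}$ and integrate over the sphere. By Eq.~(\ref{eq:U}) the lapse drops out again, leaving $\kappa\langle\Sigma,\chi\rangle=-\lambda(\ddot\Phi-K\Phi)$. Inserting Eq.~(\ref{eq:split}) and $\langle\Sigma,EY\rangle=-\lambda w$, one finds
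\begin{equation}
\ddot\Phi+\omega^2\Phi=-\langle\sigma,g\rangle,\qquad \omega^2\equiv\lambda C_\alpha^2-K. \label{eq:Phi}
\end{equation}
The constant $\omega^2$ may have either sign.

No information has been lost. Given a solution of Eqs.~(\ref{eq:g}) and (\ref{eq:Phi}), define $\chi$ by Eq.~(\ref{eq:split}) and $\Psi$ by the traceless part of Eq.~(\ref{eq:e2}). The trace of Eq.~(\ref{eq:e2}) then follows from Eq.~(\ref{eq:Phi}), since $U^i{}_i\ne0$. What remains of Eq.~(\ref{eq:boltz}) are its moments along $E$ and $p_i$,
\[
\delta\dot\rho+\nabla^iJ_i=3w\dot\Phi Y,\qquad \dot J_i+\nabla^jS_{ij}=-w\Psi\nabla_iY.
\]
These follow from Eq.~(\ref{eq:c2}) and the divergence of Eq.~(\ref{eq:e2}).

The state of the system is thus $u=(\Phi,\dot\Phi,g)$. Its generator is a bounded perturbation of $-L$, so the initial value problem is well posed. Equations (\ref{eq:g}) and (\ref{eq:Phi}) give the balance law
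\begin{equation}
\mathcal E(u)\equiv|\dot\Phi|^2+\omega^2|\Phi|^2+\|g\|^2,\qquad
\frac{d\mathcal E}{dt}=-2\|L^{1/2}g\|^2. \label{eq:energy}
\end{equation}
For $\mathrm{Re}\,s>0$ the operator $s+Z+L$ is invertible, and its inverse has norm at most $1/\mathrm{Re}\,s$. Solutions proportional to $\exp(st)$ therefore correspond to the roots of the exact dispersion relation
\begin{equation}
F(s)\equiv s^2+\omega^2+\langle\sigma,y_s\rangle=0,\qquad y_s=s\,(s+Z+L)^{-1}\sigma. \label{eq:disp}
\end{equation}

\section*{Gravitational collapse}

We now show that the sign of $\omega^2$ decides the stability. The reasoning follows the Kelvin--Tait--Chetaev theory of dissipation-induced instabilities \cite{KM}. Here, however, there are infinitely many degrees of freedom, and the damping does not act directly on $\Phi$.

The first step is to check that no motion escapes dissipation. By (C), the kernel of $L$ in the range of $Q$ is spanned by $\mathsf eY$. Streaming maps this function to
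\[
b=Z(\mathsf eY)\propto\Big(\frac1E-\frac nw\Big)p^i\nabla_iY\neq0,
\]
which is the microscopic heat current. Under $p\to-p$ the function $b$ is odd, whereas $\mathsf eY$ and $\sigma$ are even. Moreover $\sigma\ne0$, because the traceless part of $U_{ij}$ does not vanish. Suppose that $Lg=0$ during some interval of time. Then $g=\xi(t)\mathsf eY$, and Eq.~(\ref{eq:g}) reads $\dot\xi\,\mathsf eY+\xi b=\dot\Phi\sigma$. The odd part gives $\xi=0$, the even part gives $\dot\Phi=0$, and Eq.~(\ref{eq:Phi}) gives $\omega^2\Phi=0$. Thus
\begin{equation}
\omega^2\neq0\ \text{ and }\ Lg=0\text{ on an interval}\quad\Longrightarrow\quad u=0\text{ on that interval}. \label{eq:rigid}
\end{equation}

Consider first $\omega^2>0$. Then $\mathcal E$ is equivalent to the squared norm of $u$. By Eq.~(\ref{eq:energy}), $u(t)$ is bounded and $\int_0^\infty\|L^{1/2}g\|^2dt$ is finite. We apply the weak form of LaSalle's invariance argument. Suppose $u(t_j)$ converges weakly along some sequence $t_j\to\infty$, and let $u_*(t)$ be the solution starting from the limit. By linearity $u(t_j+t)$ converges weakly to $u_*(t)$. Weak lower semicontinuity and Fatou's lemma give
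\[
\int_0^1\|L^{1/2}g_*\|^2dt\le\liminf_{j}\int_{t_j}^{t_j+1}\|L^{1/2}g\|^2dt=0,
\]
so $u_*=0$ by Eq.~(\ref{eq:rigid}). Hence $u(t)$ tends weakly to zero. This means that $\Phi$, $\Psi$ and all moments of $\chi$ decay.

If $\omega^2=0$, Eq.~(\ref{eq:energy}) still bounds $\dot\Phi$ and $g$, so there is no exponential growth.

Now let $\omega^2<0$. For $s>0$ the function $y_s$ is real, and $\|y_s\|\le\|\sigma\|$. Taking the product of $(s+Z+L)y_s=s\sigma$ with $y_s$ yields
\begin{equation}
0<\|y_s\|^2+s^{-1}\|L^{1/2}y_s\|^2=\langle\sigma,y_s\rangle\le\|\sigma\|^2. \label{eq:ys}
\end{equation}
In particular $F(|\omega|)>0$. As $s\to0^+$ one has $(Z+L)y_s=s(\sigma-y_s)\to0$. Since $Z+L$ is closed, every weak limit point $y$ of $y_s$ satisfies $(Z+L)y=0$. The real part of the product with $y$ gives $Ly=0$, so $y=\xi\mathsf eY$. Then $\xi b=0$, and so $y=0$. It follows that $F(0^+)=\omega^2<0$. By continuity $F$ has a root $s_+$ in $(0,|\omega|)$, whose mode is $u_+=(1,s_+,y_{s_+})$.

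It remains to show that nothing else grows. Applied to this mode, Eqs.~(\ref{eq:energy}) and (\ref{eq:rigid}) give $\mathcal E(u_+)<0$, that is,
\[
\beta\equiv\frac{s_+^2+\|y_{s_+}\|^2}{|\omega|^2}<1.
\]
Let $\tilde y(p)=y_{s_+}(-p)$. Reflection changes the sign of $Z$ and preserves $L$ and $\sigma$. Therefore $(s_+-Z+L)\tilde y=s_+\sigma$ and $\langle\sigma,\tilde y\rangle=-s_+^2-\omega^2$. With these two relations, Eqs.~(\ref{eq:g}) and (\ref{eq:Phi}) show that
\[
I(u)\equiv\omega^2\Phi-s_+\dot\Phi+\langle\tilde y,g\rangle\qquad\text{obeys}\qquad \dot I=s_+I.
\]
The hyperplane $I=0$ is thus invariant. On it, the Cauchy--Schwarz inequality gives $|\omega|^2|\Phi|^2\le\beta(|\dot\Phi|^2+\|g\|^2)$, whence
\[
\mathcal E\ge(1-\beta)\big(|\dot\Phi|^2+\|g\|^2\big).
\]
So $\mathcal E$ is equivalent to the squared norm on this hyperplane, and the argument used for $\omega^2>0$ applies there. Since $\mathcal E(u_+)<0$, the mode $u_+$ lies outside the hyperplane. Every solution can therefore be written as
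\begin{equation}
u(t)=\frac{I(u(0))}{I(u_+)}\exp(s_+t)\,u_++r(t), \label{eq:solution}
\end{equation}
where $r(t)$ is bounded and tends weakly to zero.

Finally, Eqs.~(\ref{eq:moments}), (\ref{eq:speeds}) and (\ref{eq:Phi}) give $\omega^2=C_\alpha^2(q^2-q_J^2)$ with $q_J^2=K(3+C_\alpha^{-2})$. In ordinary units,
\begin{equation}
\boxed{\;q_J^2=4\pi G\left[m^2\Big(\frac{\partial n}{\partial\mu}\Big)_T+\frac{6(\rho+P)}{c^4}\right].\;} \label{eq:qJ}
\end{equation}
This proves the main result.
\begin{quote}
\textit{Let $L$ be any collision operator satisfying {\rm(C)}, and let $\ell\ge2$. If $q>q_J$, every fluctuation is bounded, and its potentials and moments tend to zero. If $q=q_J$, none grows exponentially. If $q<q_J$, each harmonic has exactly one growing mode. Its exponent is real and simple, and the potentials and moments of the rest of the solution tend to zero.}
\end{quote}

The Appendix shows that the only other growing mode is the homogeneous one found by Eddington \cite{Eddington}. The total number of growing modes is therefore $1+\sum(\ell+1)^2$, the sum running over $\ell\ge2$ with $q<q_J$.

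For a classical gas $w=nmc^2\mathcal G$, where $\mathcal G=\mathcal K_3(1/z)/\mathcal K_2(1/z)$ is a ratio of modified Bessel functions. Equation (\ref{eq:qJ}) becomes
\begin{equation}
q_J^2=\frac{4\pi Gm^2n}{k_BT}\,(1+6z\mathcal G), \label{eq:classical}
\end{equation}
and the degree $\ell\ge2$ is unstable precisely when $\ell(\ell+2)<6+1/(z\mathcal G)$. Growing inhomogeneous modes exist if and only if $z\mathcal G<1/2$.

A perfect fluid on the same background oscillates with $\omega_s^2=\lambda C_s^2-K$, so its threshold is $\tilde q_J^2=K(3+C_s^{-2})$ \cite{Harrison,Barrow,Noh}. With $M_J=\frac43\pi\rho(\pi/q_J)^3$, as in Ref.~\cite{Mendez}, and $\tilde M_J$ defined likewise, Eq.~(\ref{eq:speeds}) gives
\begin{equation}
\frac{M_J}{\tilde M_J}=\left(\frac{3+C_s^{-2}}{3+C_\alpha^{-2}}\right)^{3/2}<1. \label{eq:mass}
\end{equation}
For a classical gas this ratio tends to $(3/5)^{3/2}$ as $z\to0$ and to $1$ as $z\to\infty$.

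The details of the collisions enter only the growth rate. An angular average together with Eq.~(\ref{eq:U}) gives $\|\Sigma\|^2=\frac35(\varpi,\varpi)\lambda(3q^2-5K)$, while $\omega^2+\|\sigma\|^2=\|\Sigma\|^2/(\lambda w)-K$. Equation (\ref{eq:ys}) then yields bounds valid for every $L$:
\begin{equation}
K-\frac{3(\varpi,\varpi)}{5w}(3q^2-5K)\le s_+^2<C_\alpha^2(q_J^2-q^2). \label{eq:bounds}
\end{equation}

More can be said in the hydrodynamic regime. Let $L=L_1/\tau$, where $L_1$ has a spectral gap, and let $\tau\to0$ at fixed $\ell$. Denote by $\nu$ the viscous damping rate and by $D$ the heat diffusivity, both proportional to $\tau$. It is shown in the Appendix that
\begin{align}
s_+&=|\omega_s|-\frac\nu2+\frac{\lambda(C_s^2-C_\alpha^2)}{2|\omega_s|^2}Dq^2+O(\tau^2), && q<\tilde q_J, \label{eq:fast}\\
s_+&=Dq^2\,\frac{C_\alpha^2(q_J^2-q^2)}{C_s^2(q^2-\tilde q_J^2)}+O(\tau^3), && \tilde q_J<q<q_J. \label{eq:slow}
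\end{align}
Between the two thresholds the collapse thus proceeds at the pace of heat diffusion. Its rate vanishes with $\tau$, but the unstable range does not shrink.

\section*{Discussion and concluding remarks}

Equation (\ref{eq:qJ}) has a simple interpretation. A marginal mode is static, so collisions bring it to thermal equilibrium, where $\mu/T$ is uniform even in a gravitational field. The pressure that resists collapse therefore responds through $C_\alpha$. The same derivative is known to appear in the flat space dispersion relation of a heat conducting fluid \cite{Guerrieri}. For $z\to0$ one recovers the isothermal criterion of Kato and Kumar. The second term of Eq.~(\ref{eq:qJ}) is the complete general relativistic correction to it.

Our conclusion differs from that of Ref.~\cite{Mendez}, where conduction raises the Jeans mass by a term of order $\tau^2$. The difference is not due only to the treatment of gravity. The cubic dispersion relation of that work is monic, and its constant term is
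\[
\frac{k_B(L_{TT}-L_{nT})}{C_n\tilde\rho_0}\,q^4-\frac{4\pi GmL_{TT}}{T_0C_n}\,q^2,
\]
with $\tilde\rho_0=nm\mathcal G$ and $L_{TT}/L_{nT}=1-\mathcal G/z$. This term is negative for $q^2<(4\pi Gm^2n/k_BT)(\mathcal G-z)$, so the cubic has a positive root throughout that range. The bound does not depend on $\tau$, and as $z\to0$ it is $5/3$ of the non-dissipative value. The root was missed because the cubic was factored approximately, with a thermal root unaffected by gravity.

The post-Newtonian threshold of Ref.~\cite{Kremer2023} does have the isothermal limit. For vanishing background potential, Eq.~(50) of that work corresponds to a factor $1+9z$, whereas Eq.~(\ref{eq:classical}) gives $1+6z+O(z^2)$. The discrepancy is of the order $K/q_J^2\simeq z$ that the Jeans swindle leaves uncontrolled.

The collisional criterion cannot be guessed from the two non-dissipative limits. A perfect fluid has no growing inhomogeneous mode when $C_s^2\ge1/5$ \cite{Gibbons,Barrow}. A collisionless gas has no growing mode with $\ell\ge2$ when $C_\alpha^2\ge5/57$, as shown in the Appendix. With collisions, $C_\alpha^2\ge1/5$ is required. Since $C_s>C_\alpha$, there is an interval of temperatures just below $z\mathcal G=1/2$, roughly $0.22<z<0.28$, in which neither limit fragments. In that interval every gas with a finite, nonzero collision rate has nine growing modes with $\ell=2$.

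The criterion also holds for reacting mixtures at a common temperature, massless species included. The product $(\cdot,\cdot)$ then contains a sum over species $a$, and the kernel of $L$ is assumed to be spanned by $E$, $p_i$ and the conserved charges $c_a$. The map $c\mapsto Q(c_ap_i/E_a)$ is injective, because $c_a/E_a$ is constant only if $c=0$. This replaces the condition $b\ne0$, and the proof of Eq.~(\ref{eq:solution}) is otherwise unchanged. The first term in the bracket of Eq.~(\ref{eq:qJ}) becomes $\sum_am_a^2(\partial n_a/\partial\mu_a)_T$.

Two limitations should be kept in mind. The analysis is linear, and second order constraints such as those of Ref.~\cite{Noh} have not been examined. Also, the homogeneous mode is always present and grows faster than the others. Equation (\ref{eq:qJ}) is thus a criterion for fragmentation, and does not imply stability of the Einstein universe as a whole.

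\section*{Appendix}

\paragraph{Non-scalar perturbations.} In these representations $\Psi$, $\delta\rho$, $S$ and $\theta$ vanish. A change of spatial coordinates makes $h_{ij}$ transverse and traceless, so that $\gamma_{ik}\delta R^k{}_j=\frac12(2K-\nabla^2)h_{ij}$. Multiply Eq.~(\ref{eq:boltz}) by $4\kappa\chi$ and Eq.~(\ref{eq:evolution}) by $2\theta^{ij}$, integrate and add. The terms in $\theta^{ij}S_{ij}$ cancel, and for real perturbations
\[
\frac d{dt}\left[2\kappa\|\chi\|^2+\int\Big(\theta^{ij}\theta_{ij}+\tfrac14h^{ij}(2K-\nabla^2)h_{ij}\Big)\right]=-4\kappa\|L^{1/2}\chi\|^2.
\]
The bracket is positive definite, so $\chi$, $\theta_{ij}$ and $h_{ij}$ stay bounded. The same holds for $N_i$ up to a Killing vector, which is pure gauge.

\paragraph{The degree $\ell=1$.} Here $\nabla_i\nabla_jY=-K\gamma_{ij}Y$. A spatial coordinate change along $\nabla^iY$ removes $h_{ij}$, and a change of slicing removes $N_i$. The constraints give $\delta\rho=J_i=0$. Thus $\chi=Q\chi$ and $\dot\chi+(Z+L)\chi=0$, so $\|\chi\|$ cannot increase. By Eq.~(\ref{eq:evolution}) the lapse perturbation is $-\kappa S/3K$, which is bounded too.

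\paragraph{The degree $\ell=0$.} Now $X=0$, $\lambda=-3K$ and $\Sigma=3K\varpi Y$. Repeating the steps that led to Eq.~(\ref{eq:disp}), without rescaling $g$, gives
\[
s-\frac{K(1+3C_\alpha^2)}{s}-\frac{3K}{w}\big(Q\varpi,(s+L)^{-1}Q\varpi\big)=0.
\]
The imaginary part of the left hand side has the sign of $\mathrm{Im}\,s$, so all roots with $\mathrm{Re}\,s>0$ are real. On $s>0$ the left hand side increases from $-\infty$ to $+\infty$. There is therefore exactly one root. It satisfies $s^2>K$, whereas $s_+^2<K$ for $\ell\ge2$.

\paragraph{The hydrodynamic regime.} Write $\sigma=\sigma_0\mathsf eY+\sigma_1$ with $\sigma_1\perp\mathsf eY$. By Eqs.~(\ref{eq:speeds}) and (\ref{eq:U}), $\sigma_0^2=\lambda(C_s^2-C_\alpha^2)=\omega_s^2-\omega^2$. Let $Z_1$ be the compression of $Z$ to the complement of $\mathsf eY$, and let $\mathcal R=(s+Z_1+L)^{-1}$ on that complement. Eliminating the component along $\mathsf eY$ gives
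\[
\frac{\langle\sigma,y_s\rangle}{s}=\langle\sigma_1,\mathcal R\sigma_1\rangle+
\frac{(\sigma_0-\langle\sigma_1,\mathcal Rb\rangle)(\sigma_0+\langle b,\mathcal R\sigma_1\rangle)}{s+\langle b,\mathcal Rb\rangle}.
\]
Define
\[
\nu=\langle\sigma_1,L^{-1}\sigma_1\rangle,\qquad Dq^2=\langle b,L^{-1}b\rangle.
\]
These are the Chapman--Enskog brackets of the viscous stress and of the heat current. The spectral gap implies $\mathcal R=L^{-1}-L^{-1}(s+Z_1)L^{-1}+O(\tau^3)$, uniformly for $0<s\le\sqrt K$. By parity the two mixed products are $O(\tau^2)$. By the antisymmetry of $Z_1$ the denominator equals $(s+Dq^2)(1+O(\tau^2))$. Hence, uniformly in the same range,
\[
F(s)=s^2+\nu s+\omega_s^2-(\omega_s^2-\omega^2)\frac{Dq^2}{s+Dq^2}+O(\tau^2).
\]
If $\omega_s^2<0$, this expression changes sign within $O(\tau^2)$ of the value in Eq.~(\ref{eq:fast}). If $\omega^2<0<\omega_s^2$, it changes sign within $O(\tau^3)$ of the value in Eq.~(\ref{eq:slow}). Since the positive root is unique, both formulas follow.

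\paragraph{The collisionless gas.} Equation (\ref{eq:disp}) remains valid for $L=0$. If $\omega^2\ge0$, then $F(s)/s$ has positive real part for $\mathrm{Re}\,s>0$, and no mode grows. This covers all $\ell\ge3$ once $C_\alpha^2\ge1/12$.

For $\ell=2$, let $V_{ij}$ be the traceless part of $U_{ij}$ and set $g_0=EV_{ij}p^ip^j/p^2$. Along a great circle, $Y$ obeys $Y'''=-4KY'$ with respect to arc length. Therefore $Xg_0=-\frac43Kp^i\nabla_iY$ and $Zg_0=0$. Angular averages give
\[
\langle g_0,\Sigma\rangle=\tfrac25w\int V^{ij}V_{ij},\qquad
\|g_0\|^2=\tfrac2{15}B\int V^{ij}V_{ij},\qquad \int V^{ij}V_{ij}=\tfrac23\lambda q^2.
\]
The component of $\sigma$ along $g_0$ thus has squared norm $\frac45q^2C_\alpha^2=\frac{32}5KC_\alpha^2$. If $\sigma'$ denotes the rest of $\sigma$, then
\[
\frac{F(s)}s=s+\frac Ks\Big(\frac{57}{5}C_\alpha^2-1\Big)+\langle\sigma',(s+Z)^{-1}\sigma'\rangle.
\]
This has positive real part for $\mathrm{Re}\,s>0$ when $C_\alpha^2\ge5/57$. Since $5/57>1/12$, that condition excludes growth for every $\ell\ge2$.

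\begin{thebibliography}{99}
\bibitem{Jeans} J. H. Jeans, Phil. Trans. R. Soc. A \textbf{199}, 1 (1902).
\bibitem{KatoKumar} S. Kato and S. S. Kumar, Publ. Astron. Soc. Japan \textbf{12}, 290 (1960).
\bibitem{Trigger} S. A. Trigger, A. I. Ershkovich, G. J. F. van Heijst and P. P. J. M. Schram, Phys. Rev. E \textbf{69}, 066403 (2004).
\bibitem{Ng} C. S. Ng and A. Bhattacharjee, \textit{Landau modes are eigenmodes of stellar systems in the limit of zero collisions}, arXiv:2109.07806.
\bibitem{Mondragon} J. H. Mondrag\'on-Su\'arez, A. Sandoval-Villalbazo and A. L. Garc\'ia-Perciante, \textit{Structure formation in the presence of relativistic heat conduction}, arXiv:1201.4423.
\bibitem{Mendez} A. R. M\'endez, A. L. Garc\'ia-Perciante and A. Sandoval-Villalbazo, \textit{On the role of dissipation in structure formation for dilute relativistic gases: the static background case}, arXiv:1606.03115.
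\bibitem{Nazari} E. Nazari, A. Kazemi, M. Roshan and S. Abbassi, \textit{Post-Newtonian Jeans analysis}, arXiv:1703.07714.
\bibitem{Kremer2021} G. M. Kremer, \textit{Jeans instability from post-Newtonian Boltzmann equation}, arXiv:2108.03885.
\bibitem{Kremer2023} G. M. Kremer, \textit{Relaxation-time model for the post-Newtonian Boltzmann equation}, arXiv:2301.04880.
\bibitem{Harrison} E. R. Harrison, Rev. Mod. Phys. \textbf{39}, 862 (1967).
\bibitem{Gibbons} G. W. Gibbons, Nucl. Phys. B \textbf{292}, 784 (1987).
\bibitem{Barrow} J. D. Barrow, G. F. R. Ellis, R. Maartens and C. G. Tsagas, \textit{On the stability of the Einstein static universe}, arXiv:gr-qc/0302094.
\bibitem{Noh} H. Noh, J. Hwang and J. D. Barrow, \textit{Perturbations and linearization stability of closed Friedmann universes}, arXiv:2003.14108.
\bibitem{CK} C. Cercignani and G. M. Kremer, \textit{The Relativistic Boltzmann Equation: Theory and Applications} (Birkh\"auser, 2002).
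\bibitem{Gourgoulhon} \'E. Gourgoulhon, \textit{3+1 Formalism in General Relativity} (Springer, 2012).
\bibitem{Mori} H. Mori, Prog. Theor. Phys. \textbf{33}, 423 (1965).
\bibitem{KM} R. Krechetnikov and J. E. Marsden, Rev. Mod. Phys. \textbf{79}, 519 (2007).
\bibitem{Eddington} A. S. Eddington, Mon. Not. R. Astron. Soc. \textbf{90}, 668 (1930).
\bibitem{Guerrieri} A. Guerrieri, G. S. Rocha, G. S. Denicol and R. F. P. Mendes, \textit{Radial oscillations of viscous stars at finite temperature}, arXiv:2606.06600.
\end{thebibliography}

\end{document}
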